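\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\title[Deformations with fixed Hodge--Tate--Sen weights]{Galois deformations with fixed Hodge--Tate--Sen weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
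\newcommand{\dbl}[1]{\llbracket #1\rrbracket}
\newcommand{\spc}{\mathrm{sp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{abstract}
Let $\cX$ be the rigid analytic space of $p$-adically modular deformations, with fixed determinant, of an odd absolutely irreducible representation $G_\QQ\to\GL_2(\FF)$. Fixing the Hodge--Tate--Sen weights cuts out a transcendental subspace of $\cX$. We prove that this subspace has finitely many irreducible components. In the unobstructed case, we prove that it is connected and that every bounded function on it extends uniquely to a bounded function on $\cX$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p\geq 5$ be a prime and let $\ol\rho\colon G_\QQ\to\GL_2(\FF)$ be an odd, absolutely irreducible representation over a finite field of characteristic $p$. Put $\cO=W(\FF)$ and $E=\cO[1/p]$. Let $\TT$ be the $\ol\rho$-component of the big $p$-adic Hecke algebra of some tame level, with the determinant fixed as in \S\ref{sec:notation}, and let $\cX$ be its rigid generic fibre. Every point of $\cX$ has two Hodge--Tate--Sen weights $\theta_1,\theta_2$, whose symmetric functions are analytic by the work of Sen \cite{Sen}. Their sum is constant, so they are determined by the function
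\[
H:=(\theta_1-\theta_2)^2\in\cO(\cX).
\]
For $c\in\Qpbar$, let $\cX_c$ be the closed subspace defined by $H=c$.

The Sen weights are a basic tool in the study of deformation spaces by Gouv\^ea and Mazur \cite{GM,Mazur}. For $c=(k-1)^2$, the space $\cX_c$ contains a twist of the representation of every overconvergent eigenform of weight $k$ that lifts $\ol\rho$ and has the given tame level, whatever its slope and its level at $p$ \cite{Howe,Pan}. A converse is proved in \cite{Pan}. The global geometry of $\cX_c$ is hard to see, because $H$ is unbounded and the Noetherian property of $\TT$ says nothing about its fibres. For characters, the analogue of $H$ is the logarithm on the open unit disc, and every fibre is an infinite discrete set.

\begin{question}\label{question:main}
Does $\cX_c$ have finitely many irreducible components? Is it connected?
\end{question}

This is the counterpart in fixed weight of the question of Coleman and Mazur \cite{CM} on the components of the eigencurve. We have not seen it stated in this form, and we know of no case in which either part was known. We answer the first part in general.

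\begin{theorem}\label{thm:finite}
For every $c\in\Qpbar$, the space $\cX_c$ has finitely many geometric irreducible components.
\end{theorem}

We answer the second part in the \emph{unobstructed case}, by which we mean that $\TT\cong\cO\dbl{x,y}$. This holds when Mazur's deformation problem for $\ol\rho$ is unobstructed, and $\TT$ is then the universal deformation ring with fixed determinant; see \cite{GM,Bockle}. For the representations attached to a newform of weight at least $3$, this is so at all but finitely many primes \cite{Weston}. The curve $\cX_c$ then has exactly the same bounded functions as the open bidisc $\cX$.

\begin{theorem}\label{thm:main}
Suppose that $\TT\cong\cO\dbl{x,y}$. Let $L/E$ be a finite extension and let $c\in L$. Then restriction is an isomorphism from $\cO_L\dbl{x,y}$ onto the ring $\cO(\cX_{c,L})^\circ$ of analytic functions on $\cX_{c,L}$ that are bounded by $1$.
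\end{theorem}

Let us outline the proofs. The function $H$ acts on the completed homology of modular curves as the Casimir element, which is a quadratic expression in logarithms of group elements. At the radii where two terms of the logarithm have the same size, its principal symbol is an irreducible polynomial $F_n$. Theorem \ref{thm:finite} follows by counting multiplicities along $F_n$. For Theorem \ref{thm:main}, we have to move this symbol from the distribution algebra to $\cX$. The action of $\TT/p$ on mod $p$ homology defines finitely many valuations, and we show that they are divisorial. They give an exhaustion of $\cX$ by Banach algebras $A_r$ in which $H$ has symbol $F_n$. We deduce that the quotient norm and the spectral norm on $A_r/(H-c)$ are uniformly equivalent. Bounded functions on $\cX_c$ therefore have bounded lifts, and truncations of these lifts converge along a subsequence.

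The last two steps use the method by which Berger, Sprang and Steingart \cite{BSS} determine the bounded functions on the Schneider--Teitelbaum character variety of a quadratic extension of $\QQ_p$: compare the two norms through the symbol at the critical radii, then truncate. (That result is proved for all finite extensions in \cite{Colovic}.) The link between Sen weights and the Casimir element is due to Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS} and to Pan \cite{Pan}. Sorgdrager \cite{Sorgdrager} computed the symbol of the Casimir element as a polynomial in the symbol of a uniformizer, in order to bound Gelfand--Kirillov dimensions. In related settings, Emerton and Pa\v{s}k\=unas \cite{EP} proved that points of one classical weight are Zariski dense in the spectrum of the Hecke algebra. This corresponds to the injectivity in Theorem \ref{thm:main}.

Theorem \ref{thm:main} has the following consequences.

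\begin{corollary}\label{cor:main}
Suppose that $\TT\cong\cO\dbl{x,y}$.
\begin{enumerate}
\item For every $c\in\Qpbar$, the curve $\cX_c$ is non-empty and geometrically connected.
\item For all $c$ outside a countable set, it is smooth and geometrically irreducible.
\item Every continuous pseudocharacter of a profinite group with values in $\cO(\cX_{c,L})$ extends uniquely to one with values in $\cO_L\dbl{x,y}$.
\end{enumerate}
\end{corollary}

In particular, any two deformations of $\ol\rho$ with the same determinant and the same Sen weights are joined by a chain of analytic families along which these weights are constant. We do not prove connectedness in the obstructed case, or irreducibility for every $c$; see \S\ref{sec:remarks}.

\section{Notation and Preliminaries}\label{sec:notation}
We normalize $|p|=1/p$. For a ring or module with a discretely valued norm, $\gr$ denotes the associated graded object and $\sigma$ the principal symbol. We put $\epsilon=\sigma(p)$. Let $K$ be the kernel of $\SL_2(\ZZ_p)\to\SL_2(\FF_p)$, and let $\Lambda=\cO\dbl{K}$, with maximal ideal $\fm_\Lambda$.

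Fix a tame level at which $\ol\rho$ occurs. Consider the $\ol\rho$-part of the completed homology $\widetilde H_1$ of modular curves with coefficients in $\cO$, and its Hecke algebra, topologically generated by the operators at the good primes. The scalar matrices $1+p\ZZ_p$ act through this algebra, by the determinant of its Galois representation up to a fixed twist. We let $M$ and $\TT$ be the coinvariants of the homology and of the Hecke algebra under $1+p\ZZ_p$. Thus $\TT$ is a complete Noetherian local ring, and the determinant is constant on inertia at $p$. Any other choice of determinant differs from this one by a twist, which does not change $H$. We use three known facts.
\begin{enumerate}
\item[(M1)] The $\Lambda$-module $M$ is free of finite rank $t\geq1$. The ring $\TT$ acts $\Lambda$-linearly, and $\fm_\TT^aM\subseteq\fm_\Lambda M$ for some $a\geq 1$.
\item[(M2)] We have $\dim_\FF M/(\fm_\TT M+\fm_\Lambda^jM)=O(j)$ as $j\to\infty$.
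\item[(M3)] For every maximal ideal $\mathfrak p$ of $\TT[1/p]$, we have $M[1/p]/\mathfrak pM[1/p]\neq0$.
\end{enumerate}
For (M1), see \cite[\S5.3]{Emerton}. The other two come from local-global compatibility, see \cite{Emerton} and \cite[\S6.3]{Pan}, the latter resting on \cite{Paskunas}. It gives (M3), and it shows that the dual of $M/\fm_\TT M$ has finite length as a representation of $\GL_2(\QQ_p)$. Such representations have Gelfand--Kirillov dimension at most $1$ (see \cite{Morra} for the supersingular ones), which is (M2).

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. Put $b_1=\exp(pe)-1$, $b_2=\exp(ph)-1$ and $b_3=\exp(pf)-1$ in $\Lambda$. A radius $r$ always lies in $p^\QQ\cap(1/p,1)$. The completion $D_r$ of $\Lambda[1/p]$ for the norm $\nm{\sum c_\alpha b^\alpha}_r=\sup|c_\alpha|r^{|\alpha|}$ is a Noetherian domain with multiplicative norm, and
\[
\gr D_r=\FF[\epsilon^{\pm1},X_1,X_2,X_3],\qquad X_i=\sigma(b_i).
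\]
The distribution algebra $D(K,E)=\varprojlim D_r$ is faithfully flat over $\Lambda[1/p]$; see \cite[Theorems 4.5 and 5.2]{ST}. It contains the central element
\[
\Omega=h^2+2ef+2fe+1.
\]
We put $M_r=D_r\otimes_\Lambda M$.

\begin{lemma}\label{lem:action}
The action of $\TT$ on $M_r$ extends to a continuous action of the algebra of an affinoid subdomain of $\cX$, in which $\TT[1/p]$ is dense. The function $H$ acts as $\Omega$.
\end{lemma}
\begin{proof}
For the norm defined by a basis of $M$, the ring $\TT$ acts with norm at most $1$, and $\fm_\TT^a$ acts with norm at most $r$. If $r^j\leq1/p$, then $\TT[\fm_\TT^{aj}/p]$ acts with norm at most $1$. Completing this ring and inverting $p$ gives one of the affinoid algebras that exhaust $\cX$.

These actions are compatible as $r$ varies, so $H-\Omega$ is a matrix over $D(K,E)$. Polynomials are dense in the locally analytic functions on $K$. Hence it is enough to show that $H-\Omega$ kills $\Sym^{k-2}(E^2)\otimes_\Lambda M$ for every $k\geq2$. Up to a twist, this space is the $\ol\rho$-part of the homology of a modular curve in weight $k$. So $\TT$ acts on it semisimply, through points whose weights differ by $k-1$. Both $H$ and $\Omega$ therefore act by $(k-1)^2$.
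\end{proof}

Put $r_n=p^{-1/(p^n-p^{n-1})}$ for $n\geq 1$, and define
\begin{gather*}
Q=X_2^2+4X_1X_3,\qquad B=X_2^{p+1}+2X_1^pX_3+2X_1X_3^p,\\
F_n=Q^{p^n}+2\epsilon B^{p^{n-1}}+\epsilon^2Q^{p^{n-1}}.
\end{gather*}

\begin{lemma}\label{lem:symbol}
In $D_{r_n}$ we have $\nm{\Omega}=p^{2n-2/(p-1)}$ and $\sigma(\Omega)=\epsilon^{-2n-2}F_n$. The polynomials $Q$ and $B$ are coprime, and $F_n$ is irreducible in $\FF[\epsilon,X_1,X_2,X_3]$.
\end{lemma}
\begin{proof}
We have $pe=\log(1+b_1)$. At the radius $r_n$, the largest terms of this series are those of degrees $p^{n-1}$ and $p^n$. So $\nm e=p^{n-1/(p-1)}$ and $\sigma(e)=\epsilon^{-n-1}(X_1^{p^n}+\epsilon X_1^{p^{n-1}})$, and similarly for $h$ and $f$. Substituting in $Q$ gives the first assertion.

The form $Q$ is irreducible. It vanishes at $(1,2s,-s^2)$, where $B$ takes the value $-2(s-s^p)^2$. Hence $Q\nmid B$, and $F_n$ is primitive as a polynomial in $\epsilon$. Its discriminant is $4(B^2-Q^{p+1})^{p^{n-1}}$. If this were a square, we would have $(B-C)(B+C)=Q^{p+1}$ with $C$ homogeneous of degree $p+1$. Then $Q$ would divide both factors, and so would divide $B$. The result follows from Gauss's lemma.
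\end{proof}

\section{The general case}
The ring $D_r$ is complete and $\gr D_r$ is commutative and Noetherian. We use the theory of characteristic cycles for such rings \cite[Appendix III]{Bjork}. It says that the length of $\gr N$ at a minimal prime of its support does not depend on the good filtration chosen on the finitely generated module $N$, and is additive in exact sequences.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $L=E(c)$ and $t'=t[L:E]$. We show that $\cX_{c,L}$ has at most $t'$ irreducible components. This suffices, since each of them has finitely many geometric components \cite[\S3.4]{Conrad}.

Let $r=r_n$ and $N=(M_r\otimes_EL)/(\Omega-c)$. As a $D_r$-module, $N$ is the cokernel of a square matrix $\Omega-\mathbf c$ of size $t'$, where $\mathbf c$ has entries in $E$ and does not depend on $n$. For large $n$, the symbol of this matrix is the scalar $\sigma(\Omega)$. So $\gr N$ is free of rank $t'$ over the domain $\gr D_r/(F_n)$. Every non-zero submodule of $N$, with the induced filtration, then has positive multiplicity along $(F_n)$. Hence $N$ contains no direct sum of more than $t'$ non-zero submodules.

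Let $Z_1,\dots,Z_m$ be distinct irreducible components of $\cX_{c,L}$, and choose a point $z_i$ that lies only on $Z_i$. Since $\cX$ is Stein, there is $f_i\in\cO(\cX_L)$ that vanishes on all the components other than $Z_i$ and does not vanish at $z_i$. By (M3) and faithful flatness, we can take $n$ so large that the fibre of $M_r\otimes L$ at each $z_i$ is non-zero. This fibre is a quotient of $N$ on which $f_i$ is invertible. So $f_i$ is not nilpotent on $N$.

For $i\neq j$, the product $f_if_j$ vanishes on $\cX_{c,L}$. On the affinoid of Lemma \ref{lem:action}, a power of it is divisible by $H-c$. After replacing the $f_i$ by powers, we may assume that $f_if_j$ kills $N$. As $N$ is Noetherian, we may also assume that $f_iN\cap\ker f_i=0$. Since $\sum_{j\neq i}f_jN\subseteq\ker f_i$, the sum of the non-zero submodules $f_iN$ is direct. Therefore $m\leq t'$.
\end{proof}

\section{The unobstructed case}\label{sec:unobstructed}
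From now on, we assume that $\TT=\cO\dbl{x,y}$. In this section we construct Banach algebras of functions on $\cX$ in which $H$ has the same symbol as $\Omega$.

Write $R=\TT/p$, $\ol\Lambda=\Lambda/p$ and $\ol M=M/p$. The $\fm_\Lambda$-adic filtration on $\ol\Lambda$ has graded ring $\FF[X]=\FF[X_1,X_2,X_3]$, so it defines a valuation $w$. Let $\cK$ be the completion for $w$ of the division ring of fractions of $\ol\Lambda$. Its graded ring is commutative, spanned by the quotients of homogeneous polynomials, and its residue field is $\FF(X_1/X_3,X_2/X_3)$. The ring $R$ acts on the left $\cK$-vector space $V=\cK\otimes_{\ol\Lambda}\ol M$, which has dimension $t$.

\begin{lemma}\label{lem:invertible}
Every non-zero $f\in R$ acts invertibly on $V$.
\end{lemma}
\begin{proof}
We use the fibre dimension argument of \cite{GN}. We may assume that $f\in\fm_R$. Choose $g\in\fm_R$ such that $R/(f,g)$ is finite. Put $N=\ol M/f\ol M$ and $N_j=N/\fm_\Lambda^jN$. By (M1), $g^{aj}$ kills $N_j$. By (M2), we get
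\[
\dim_\FF N_j\leq aj\cdot\dim_\FF N_j/gN_j=O(j^2).
\]
If $N$ were not a torsion module, it would map onto a non-zero left ideal of $\ol\Lambda$, and $\dim_\FF N_j$ would grow like $j^3$. So $f$ is surjective on $V$.
\end{proof}

Let $W\neq 0$ be a left $\cK$-vector space of dimension at most $t$. We write norms on $W$ additively and call them valuations. Any two of them differ by a bounded amount. For an endomorphism $f$, put
\[
w(f)=\inf_{v\neq 0}\,(w(fv)-w(v)),\qquad\nu_W(f)=\lim_{j\to\infty}w(f^j)/j.
\]
The number $\nu_W(f)$ does not depend on the valuation, and $\nu_W(f)\geq w(f)$.

\begin{lemma}\label{lem:slopes}
Let $f$ be an automorphism of $W$.
\begin{enumerate}
\item We have $\nu_W(f)\in\frac1{t!}\ZZ$, and $w(f^j)-j\nu_W(f)$ is bounded below for $j\geq0$.
\item If no proper non-zero subspace is stable under all the endomorphisms that commute with $f$, then $\nu_W(f^{-1})=-\nu_W(f)$.
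\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $W$ has a basis $v,fv,\dots,f^{d-1}v$, since $W$ is a finite sum of such subspaces. Write $f^dv=\sum_{i<d}a_if^iv$ and put $\lambda=\min_iw(a_i)/(d-i)$. Make the basis orthogonal, with $w(f^iv)=i\lambda$. Then $w(f)\geq\lambda$, and $f$ induces on $\gr W$ the companion matrix of a polynomial that is not a monomial. This matrix is not nilpotent, so $w(f^j)=j\lambda$ for all $j\geq 0$.

For (2), put $\lambda=\nu_W(f)$. The subspace $W'$ of those $v$ with $w(f^jv)-j\lambda\to\infty$ is stable under everything that commutes with $f$. Passing to a power of $f$, we may assume that $\lambda\in\ZZ$. Let $\pi\in\cK$ have valuation $1$. By (1), the semilinear map $\phi=\pi^{-\lambda}f$ preserves a lattice $W^0$. Apply Fitting's lemma to each $W^0/\pi^jW^0$ and pass to the limit. We find that $W^0$ is the direct sum of a part on which $\phi$ is bijective and a part on which it is topologically nilpotent. The second part spans $W'$. The first is non-zero, since otherwise $\nu_W(f)>\lambda$. So $W'=0$ and $\phi(W^0)=W^0$, which proves (2).
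\end{proof}

Put $\nu=\nu_V$ and $I_s=\{f\in R:\nu(f)\geq s\}$. Let $S=\bigoplus_sI_s/I_{>s}$ be the associated graded ring.

\begin{lemma}\label{lem:fg}
The ring $S$ is a reduced, finitely generated $\FF$-algebra of dimension $2$, with $S_0=\FF$. The ideals $I_s$ define the $\fm_R$-adic topology.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:invertible}, the field $\Frac R$ acts on $V$. Let $V_i$ be the Jordan--H\"older factors of $V$ for the commuting actions of $\cK$ and $\Frac R$, and put $\nu_i=\nu_{V_i}$. Then $\nu=\min_i\nu_i$. For commuting endomorphisms, we have $\nu_i(fg)\geq\nu_i(f)+\nu_i(g)$ and $\nu_i(f+g)\geq\min(\nu_i(f),\nu_i(g))$. By Lemma \ref{lem:slopes}, each $\nu_i$ is therefore a discrete valuation on $\Frac R$. By (M1), it is non-negative on $R$ and positive on $\fm_R$. In particular, $S$ is reduced and $S_0=\FF$.

We claim that $\nu_i$ is divisorial, that is, its residue field is transcendental over $\FF$. Suppose not. Let $\nu_i(f)=0$, and let $P\in\FF[Z]$ be the minimal polynomial of the residue of $f$. By Lemma \ref{lem:slopes}, $f$ preserves a lattice in $V_i$, and $P(f)$ is nilpotent on the reduction of this lattice. That reduction has dimension at most $t$ over a purely transcendental extension of $\FF$. So $\deg P\leq t$, and the residue field of $\nu_i$ is finite. The completed valuation ring is then finite over $R$ by Nakayama's lemma. It has dimension $1$ and contains $R$, which is impossible.

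We now apply Zariski's theory of complete ideals. Choose a composite of point blow-ups $Y\to\operatorname{Spec}R$ on which each $\nu_i$ is a positive rational multiple of the order along an exceptional curve $C_i$, say $\nu_i=\operatorname{ord}_{C_i}/\kappa_i$. Let $\Delta$ be the smallest anti-nef exceptional $\QQ$-divisor whose coefficient along each $C_i$ is at least $\kappa_i$. The exceptional part of the divisor of a function is anti-nef, so $I_s=\Gamma(Y,\cO_Y(-\lceil s\Delta\rceil))$. Choose an integer $m>0$ such that $m\Delta$ is integral. The sheaf $\cO_Y(-m\Delta)$ is globally generated, and products of complete ideals are complete \cite[Theorems 12.1 and 7.1]{Lipman}. Hence $I_{jm}=I_m^j$ for all $j$, and $I_m$ is $\fm_R$-primary. The Rees algebra $\bigoplus_{s\in\frac{1}{t!}\ZZ_{\geq0}}I_s$ is integral over $\bigoplus_jI_m^j$, and its fraction field is a finite extension of the fraction field of that ring. It is finite over it because $R$ is excellent. The lemma follows.
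\end{proof}

Choose $g_1,\dots,g_l\in\fm_\TT$ whose reductions have symbols that generate $S$. Choose monomials $m_\alpha$ in the $g_i$ whose symbols form an $\FF$-basis of $S$, and let $\nu_\alpha$ be the degrees of these symbols. Every element of $\TT$ is uniquely a series $\sum a_\alpha m_\alpha$ with $a_\alpha\in\cO$. Define
\[
A_r=\Big\{\sum a_\alpha m_\alpha:a_\alpha\in E,\ |a_\alpha|r^{\nu_\alpha}\to0\Big\},\qquad\Big\lVert\sum a_\alpha m_\alpha\Big\rVert=\sup_\alpha|a_\alpha|r^{\nu_\alpha}.
\]

\begin{proposition}\label{prop:transfer}
There is an embedding of $S$ in the matrix ring $M_t(\FF(X))$ under which all eigenvalues are integral over $\FF[X]$, and such that the following holds for $r$ close enough to $1$.
\begin{enumerate}
\item The multiplication of $\TT$ makes $A_r$ a Banach algebra with $\gr A_r=S[\epsilon^{\pm1}]$.
\item The map $\TT\to A_r$ extends continuously to the algebra of an affinoid subdomain of $\cX$.
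\item For $r=r_n$, we have $\nm H=\nm\Omega$, and $\sigma(H)$ is the scalar matrix $\epsilon^{-2n-2}F_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with an integer-valued valuation $w$ on $V$, and replace it by
\[
v\longmapsto\inf_{j\in\ZZ_{\geq0}^l}\Big(w(g_1^{j_1}\cdots g_l^{j_l}v)-\sum j_i\nu(g_i)\Big).
\]
This is again a valuation by Lemma \ref{lem:slopes}(1), with values in $\frac1{t!}\ZZ$. It satisfies $w(g_i)\geq\nu(g_i)$. Expanding in the $m_\alpha$, we get $w(f)=\nu(f)$ for all $f\in R$. So $S$ acts faithfully on $\gr V$.

Choose an orthogonal basis $\ol e_1,\dots,\ol e_t$ of $V$. By density and after scaling, we may take it in $\ol M$. This gives the embedding of $S$ in $M_t(\FF(X))$. For some non-zero $d\in\ol\Lambda$, we have $\ol M\subseteq\bigoplus\ol\Lambda d^{-1}\ol e_j$. So the graded module of $\ol M$, for the induced valuation, is finitely generated over $\FF[X]$. It spans $\gr V$ and is stable under $S$. Hence the eigenvalues are integral over $\FF[X]$.

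Lift $\ol e_j$ to $e_j\in M$. Let $\cK_r$ be the completed division ring of fractions of $D_r$, and put $V_r=\cK_r\otimes_\Lambda M$. If $\lambda\in\Lambda$ has non-zero reduction $\ol\lambda$, then for $r$ close to $1$ we have $\nm\lambda_r=r^{w(\ol\lambda)}$ and $\sigma(\lambda)=\sigma(\ol\lambda)$. Every $v\in M$ satisfies a relation
\begin{equation}\label{eq:relation}
\lambda v=\sum_j\lambda_je_j+pv'
\end{equation}
with $v'\in M$ and $\ol\lambda\neq0$, in which each $\lambda_j\in\Lambda$ is either $0$ or non-zero modulo $p$.

Apply \eqref{eq:relation} to a basis of $M$. As $r\to1$, the factor $|p|$ becomes smaller than any fixed power of $r$. So for $r$ close to $1$, the $e_j$ form a basis of $V_r$. Make this basis orthogonal, with $\nm{e_j}=r^{w(\ol e_j)}$. The same relations show that $M$ is bounded by $r^{-C}$ in $V_r$, with $C$ independent of $r$. Now apply \eqref{eq:relation} to the finitely many elements $g_ie_j$. The terms $pv'$ are negligible. So for $r$ close to $1$, the operator $g_i$ on $V_r$ has norm $r^{\nu(g_i)}$, and its symbol is the matrix that we attached to it modulo $p$.

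It follows that $p^jm_\alpha$ has operator norm $p^{-j}r^{\nu_\alpha}$ and symbol $\epsilon^j\sigma(m_\alpha)$. These symbols are linearly independent over $\FF$, so the $m_\alpha$ are orthogonal. Thus $A_r$ is the closure of $\TT[1/p]$ in the endomorphism ring of $V_r$, which proves (1). Parts (2) and (3) follow from Lemmas \ref{lem:action} and \ref{lem:symbol}, because the central element $\Omega$ acts as a scalar matrix in any basis.
\end{proof}

Fix $n_0$ such that Proposition \ref{prop:transfer} holds for $r\geq r_{n_0}$. The coefficients of $F_{n_0}$, as a polynomial in $\epsilon$, lie in $S$. So $S$ contains the homogeneous scalar matrices
\[
U_1=Q^{p^{n_0-1}},\qquad U_2=B^{p^{n_0-1}},
\]
and $F_n\in\FF[U_1,U_2,\epsilon]$ for all $n\geq n_0$.

\begin{lemma}\label{lem:reduced}
The ring $S$ is finite and torsion-free over $\FF[U_1,U_2]$. For $n\geq n_0$ and $i=1,2$, the ring $\big(S[\epsilon^{\pm1}]/(F_n)\big)[1/U_i]$ is reduced.
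\end{lemma}
\begin{proof}
Since $Q$ and $B$ are coprime, there is a homogeneous $U_3$ such that $\FF[X]$ is finite over the polynomial ring $\FF[U_1,U_2,U_3]$. The ring $S$ is torsion-free over $\FF[U_1,U_2]$, because non-zero scalar matrices are invertible. As $S$ has dimension $2$, any eigenvalue of an element $s\in S$ is algebraic over $\FF(U_1,U_2)$. It is also integral over $\FF[U_1,U_2,U_3]$. Its minimal polynomial therefore has coefficients in
\[
\FF(U_1,U_2)\cap\FF[U_1,U_2,U_3]=\FF[U_1,U_2].
\]
Since $S$ is reduced, $s$ is integral over $\FF[U_1,U_2]$. This proves the first assertion.

A finite, graded, torsion-free module over $\FF[U_1,U_2]$ is flat away from the origin. By Lemma \ref{lem:symbol}, the ring $P=\FF[U_1,U_2,\epsilon^{\pm1}]/(F_n)$ is a domain. So the ring in the statement embeds in $S\otimes_{\FF[U_1,U_2]}\Frac P$. This is reduced, because $S$ is reduced and $\Frac P$ is a separable quadratic extension of $\FF(U_1,U_2)$.
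\end{proof}

\section{Bounded functions}
For $\theta\in p^\QQ\cap[1/p,1)$, let $\cX(\theta)$ be the closed bidisc of radius $\theta$. Put $b=\max_i\nu(g_i)$. On $\cX(\theta)$ we have
\begin{equation}\label{eq:small}
|m_\alpha|\leq\theta^{\nu_\alpha/b}.
\end{equation}
So for $r>\theta^{1/b}$ there is a continuous homomorphism $A_r\to\cO(\cX(\theta))$. By density, its composite with $\cO(\cX)\to A_r$ is the restriction map.

Choose $u_i\in\TT$ with symbol $U_i$, as an $\cO$-linear combination of the $m_\alpha$ of the same degree. By Lemma \ref{lem:reduced}, the elements $p,u_1,u_2$ form a system of parameters of $\TT$. So $\TT$ has a basis $\xi_1,\dots,\xi_d$ over $\cO\dbl{u_1,u_2}$. Let $T_r\subseteq A_r$ be the closure of $E[u_1,u_2]$. The monomials in $u_1,u_2$ form an orthogonal basis of $T_r$.

\begin{lemma}\label{lem:free}
There is a constant $C_0$ such that, for all $r$ close enough to $1$, every $G\in A_r$ is uniquely of the form $\sum_j\tau_j\xi_j$ with $\tau_j\in T_r$, and $\nm{\tau_j}\leq C_0\nm G$.
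\end{lemma}
\begin{proof}
The symbols of finitely many $m_\alpha$ generate $S$ over $\FF[U_1,U_2]$. By successive approximation, $G$ is a combination $\sum\tau'_\alpha m_\alpha$ of these, with $\tau'_\alpha\in T_r$ and $\nm{\tau'_\alpha}r^{\nu_\alpha}\leq\nm G$. Each $m_\alpha$ is a combination of the $\xi_j$ with coefficients in $\cO\dbl{u_1,u_2}$, and these coefficients have norm at most $1$. This gives existence and the bound.

The finitely many points at which $u_1=u_2=0$ lie in some $\cX(\theta)$. So for $r$ close to $1$, the ring $A_r$ maps to the $(u_1,u_2)$-adic completion of $\TT[1/p]$. That completion is free over $E\dbl{u_1,u_2}$ on the $\xi_j$, which gives uniqueness.
\end{proof}

Let $L/E$ be finite, and give $A_{r,L}=A_r\otimes_EL$ the norm with orthogonal basis $m_\alpha$. Take $r=r_n$ with $n$ large. The symbols of $u_1$, $u_2$ and $H$ are not zero divisors, so multiplication by any of these elements scales the norm exactly. This remains true on $A_{r,L}$, and it is true for $H-c$ once $|c|<\nm H$. We write $\nm\cdot_c$ for the quotient norm on $A_{r,L}/(H-c)$, and $\nm f_\spc=\lim\nm{f^j}_c^{1/j}$ for the spectral seminorm. All norms are discretely valued, so every class has a lift of minimal norm.

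\begin{proposition}\label{prop:norms}
Let $c\in L$. There is a constant $C$ such that $\nm f_c\leq C\nm f_\spc$ for all large $n$ and all $f\in A_{r_n,L}/(H-c)$.
\end{proposition}
\begin{proof}
\textit{The case $c=0$ and $L=E$.} Write $A=A_{r_n}$. Then $\gr(A/H)=S[\epsilon^{\pm1}]/(F_n)$. Let $\delta>\nm f_\spc$. We claim that for $i=1,2$ and all large $N$,
\begin{equation}\label{eq:local}
\nm{u_i^Nf}_0\leq\delta\nm{u_i}^N.
\end{equation}
The sequence $\nm{u_i^Nf}_0/\nm{u_i}^N$ is non-increasing, and by discreteness it either tends to $0$ or is eventually constant. In the first case there is nothing to prove. In the second, for large $N$ the symbol of $u_i^Nf$ is killed by no power of $U_i$. By Lemma \ref{lem:reduced}, this symbol is not nilpotent. Hence $\nm{u_i^Nf}_0=\nm{u_i^Nf}_\spc\leq\nm{u_i}^N\nm f_\spc$, which proves the claim.

Let $G\in A$ lift $f$. By \eqref{eq:local}, we can write $u_i^NG=a_i+H\beta_i$ with $\nm{a_i}\leq\delta\nm{u_i}^N$. The element $\gamma=u_2^N\beta_1-u_1^N\beta_2$ satisfies $H\gamma=u_1^Na_2-u_2^Na_1$, so
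\[
\nm\gamma\leq\delta\nm{u_1}^N\nm{u_2}^N/\nm H.
\]
The coordinates of $\gamma$ in Lemma \ref{lem:free} lie in the ideal $(u_1^N,u_2^N)$ of $T_r$. Sorting their monomials, we can write
\[
\gamma=u_2^N\beta_1'-u_1^N\beta_2',\qquad\nm{\beta_1'}\leq C_0\delta\nm{u_1}^N/\nm H.
\]
Then $u_2^N(\beta_1-\beta_1')=u_1^N(\beta_2-\beta_2')$. Since $A$ is free over $T_r$, we have $\beta_1-\beta_1'=u_1^N\eta$ for some $\eta\in A$. Therefore $u_1^N(G-H\eta)=a_1+H\beta_1'$, and $\nm{G-H\eta}\leq\max(1,C_0)\delta$. This proves the first case.

\textit{The case $c=0$.} We may enlarge $L$ and assume that it is Galois over $E$. Let $(\omega_j)$ be an $\cO$-basis of $\cO_L$, with dual basis $(\omega_j^*)$ for the trace form. Write $f=\sum f_j\omega_j$ with $f_j\in A/H$. Then $f_j$ is the sum of the Galois conjugates of $\omega_j^*f$, so $\nm{f_j}_\spc\leq|\omega_j^*|\nm f_\spc$. The first case gives the result. In particular, there is a constant $C_1\geq1$, independent of $n$, such that
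\begin{equation}\label{eq:square}
\nm{G^2}_0\geq C_1^{-1}\nm G_0^2\qquad\text{for all }G\in A_{r_n,L}.
\end{equation}

\textit{The general case.} Take $n$ so large that $\delta=|c|/\nm H<C_1^{-1}$. If $\nm{G-H\beta}=\nm G_0$, then $\nm{c\beta}\leq\delta\nm G$. The same holds with $H$ and $H-c$ exchanged. Hence
\[
\nm G_c\leq\max(\nm G_0,\delta\nm G),\qquad\nm G_0\leq\max(\nm G_c,\delta\nm G).
\]
Let $G$ be a lift of $f\neq0$ with $\nm G=\nm f_c$. The first inequality gives $\nm G_0=\nm G$. By \eqref{eq:square}, we have $\nm{G^2}_0\geq C_1^{-1}\nm G^2>\delta\nm{G^2}$. The second inequality, applied to $G^2$, gives $\nm{f^2}_c\geq C_1^{-1}\nm f_c^2$. Iterating, we get $\nm f_\spc\geq C_1^{-1}\nm f_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\TT_L=\cO_L\dbl{x,y}$. Suppose that a non-zero $P\in\TT_L$ restricts to zero on $\cX_{c,L}$. Since $\cX$ is Stein, $P=(H-c)G$ with $G\in\cO(\cX_L)$. For large $n$, we get $1\geq\nm P_{r_n}=\nm H_{r_n}\nm G_{r_n}$. But $\nm G_{r_n}$ is positive and non-decreasing in $n$, while $\nm H_{r_n}\to\infty$. So restriction is injective.

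Let $f\in\cO(\cX_{c,L})^\circ$. By Proposition \ref{prop:transfer}(2), $f$ has an image in $A_{r_n,L}/(H-c)$. The map factors through an affinoid subdomain of $\cX_{c,L}$, so this image has spectral seminorm at most $1$. By Proposition \ref{prop:norms}, for large $n$ it has a lift
\[
G_n=\sum a_{\alpha,n}m_\alpha\qquad\text{with}\qquad|a_{\alpha,n}|\leq Cr_n^{-\nu_\alpha}.
\]
Put $N_n=p^n-p^{n-1}$, so that $r_n^{-N_n}=p$. Let $P_n$ be the sum of the terms with $\nu_\alpha\leq N_n$. Its coefficients are bounded by $pC$. So all the $P_n$ lie in the compact set $p^{-j}\TT_L$, for some $j$ that depends on neither $n$ nor $f$. Fix $\theta$. Once $r_n>\theta^{1/b}$, the estimate \eqref{eq:small} shows that on $\cX(\theta)$ we have
\[
|G_n-P_n|\leq C(\theta^{1/b}/r_n)^{N_n}=pC\,\theta^{N_n/b}.
\]
Thus $P_n$ converges to $f$ in the affinoid algebra of $\cX_{c,L}\cap\cX(\theta)_L$, for every $\theta$. A subsequence of $(P_n)$ converges in $p^{-j}\TT_L$, and its limit restricts to $f$.

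We have shown that $\TT_L\subseteq\cO(\cX_{c,L})^\circ\subseteq p^{-j}\TT_L$. The middle ring is therefore finite over $\TT_L$ and contained in its fraction field. Since $\TT_L$ is normal, the two rings are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For every finite $L$ containing $c$, the ring $\cO(\cX_{c,L})^\circ$ is a domain. Idempotents are bounded by $1$, so (1) follows. The locus $dH=0$ has countably many geometric irreducible components, and $H$ is constant on each of them. For all other values $c$, the curve $\cX_c$ is smooth as well as geometrically connected, which gives (2). A continuous pseudocharacter of a profinite group takes integral values at each point, so it takes values in $\TT_L$. It is continuous for the topology of $\TT_L$ because this ring is compact. This gives (3).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The hypothesis $\TT\cong\cO\dbl{x,y}$ enters mainly through Lemma \ref{lem:fg}. We do not know how to replace that lemma when $\TT/p$ is not normal. Even in the unobstructed case, our argument does not show that every $\cX_c$ is irreducible. The polynomial $F_n$ is irreducible over $\FF[X]$, but it may factor over $S$, and $S$ need not be a domain.

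It is also essential that there is only one Casimir element. For Hilbert modular forms over a real quadratic field in which $p$ splits, there are two, with symbols $F_n(X)$ and $F_n(X')$ in separate sets of variables. Let $\Phi\neq0$ be the resultant of $F_1(X)$ and $F_1(X')$ with respect to $\epsilon$. The resultant of $F_n(X)$ and $F_n(X')$ is $\Phi^{p^{n-1}}$. So $\Phi$ is nilpotent modulo these two symbols, while for large $n$ its degree is too small for it to vanish modulo them. The graded quotient is then not reduced, and Lemma \ref{lem:reduced} has no direct analogue. The same obstacle appears for character varieties of cubic extensions in \cite[\S6]{BSS}.

\section{AI usage}
This article, including its proofs, was written by an AI model. It has not been checked by a human expert.

\begin{thebibliography}{BSS26}

\bibitem[BSS26]{BSS} L. Berger, J. Sprang and R. Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\QQ_p$}, arXiv:2611.21796.

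\bibitem[Bj\"o93]{Bjork} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and applications}, Kluwer, 1993.

\bibitem[B\"oc01]{Bockle} G. B\"ockle, \emph{On the density of modular points in universal deformation spaces}, Amer. J. Math. \textbf{123} (2001), 985--1007.

\bibitem[CM98]{CM} R. Coleman and B. Mazur, \emph{The eigencurve}, in: Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{254}, 1998.

\bibitem[Col26]{Colovic} U. Colovi\'c, \emph{On the ring of bounded functions on the character variety}, arXiv:2611.25162.

\bibitem[Con99]{Conrad} B. Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[DPS20]{DPS} G. Dospinescu, V. Pa\v{s}k\=unas and B. Schraen, \emph{Infinitesimal characters in arithmetic families of Galois representations}, arXiv:2012.01041.

\bibitem[Eme11]{Emerton} M. Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\QQ}$}, preprint, 2011.

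\bibitem[EP20]{EP} M. Emerton and V. Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[GN22]{GN} T. Gee and J. Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[GM98]{GM} F. Gouv\^ea and B. Mazur, \emph{On the density of modular representations}, in: Computational perspectives on number theory, AMS/IP Stud. Adv. Math. \textbf{7}, 1998.

\bibitem[How21]{Howe} S. Howe, \emph{Overconvergent modular forms are highest-weight vectors in the Hodge--Tate weight zero part of completed cohomology}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[Lip69]{Lipman} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).

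\bibitem[Maz97]{Mazur} B. Mazur, \emph{An ``infinite fern'' in the universal deformation space of Galois representations}, Collect. Math. \textbf{48} (1997), 155--193.

\bibitem[Mor13]{Morra} S. Morra, \emph{Invariant elements for $p$-modular representations of $\GL_2(\QQ_p)$}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[Pan22]{Pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Pa\v{s}13]{Paskunas} V. Pa\v{s}k\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES \textbf{118} (2013).

\bibitem[ST03]{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem[Sen88]{Sen} S. Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. \textbf{127} (1988).

\bibitem[Sor26]{Sorgdrager} R. Sorgdrager, \emph{Gelfand--Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\GL_2$ and quaternion units}, arXiv:2602.08856.

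\bibitem[Wes04]{Weston} T. Weston, \emph{Unobstructed modular deformation problems}, Amer. J. Math. \textbf{126} (2004).

\end{thebibliography}
\end{document}
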